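\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}{Claim}
\newenvironment{pfclaim}{\par\smallskip\noindent\textsc{Proof of Claim.}}%
  {\hfill$\blacktriangleleft$\par\medskip}

\newcommand{\funT}{\mathsf{T}}
\newcommand{\funP}{\mathsf{P}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\Dr}{\widehat{\mathtt{D}}}
\newcommand{\Prop}{\mathtt{X}}
\newcommand{\MLo}{\mathtt{1ML}^{+}_{\Lambda}}
\newcommand{\Latt}{\mathtt{Latt}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Ran}{\mathsf{Ran}\,}
\newcommand{\Ok}{\mathsf{Ok}}
\newcommand{\simA}{\mathsf{sim}(\bbA)}
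\newcommand{\satone}{\Vdash^{1}}
\newcommand{\sse}{\subseteq}

\title[Simulation without Determinization]{Simulation without Determinization:\\
An Elementary Proof for Disjunctive Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enqvist and Venema showed that if a modal signature has a disjunctive basis, then
each of its alternating parity automata is effectively equivalent to a
nondeterministic one. We give a short, self-contained proof of this simulation
theorem that uses no determinization of stream automata. The simulating automaton
guesses the relative order of the ordinals that measure the progress of a winning
strategy. To check its guesses it keeps them in a single list, which it updates by
rounding down.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the removal of alternation from automata for modal fixpoint
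logics. Results of this kind are called \emph{simulation theorems}. For tree
automata, simulation is the core of Rabin's complementation
lemma~\cite{EJ91,MS95}. It was established for the modal $\mu$-calculus by Janin \&
Walukiewicz~\cite{JW95}, and for coalgebraic automata based on the nabla modality
by Kupke \& Venema~\cite{KV08}. For logics based on predicate liftings, Enqvist,
Seifan \& Venema~\cite{ESV19} identified a suitable hypothesis, the existence of a
\emph{disjunctive basis}. The simulation theorem under this hypothesis is the
central result of Enqvist \& Venema~\cite[Section~4]{EV19}, who derive their Lyndon
and uniform interpolation theorems for coalgebraic $\mu$-calculi from it.

Their proof follows the standard pattern, for which see also~\cite{Ven12,KMV21}.
First a power construction bundles the matches of the alternating automaton into
streams of binary relations; this is justified by positional determinacy. One must
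then test whether every trace through such a stream satisfies the parity condition.
This is the hard part, and it is delegated to the determinization theorem for
stream automata~\cite{McN66,Saf88,Pit07}. The other routes that we know keep this
ingredient or give a weaker conclusion. Muller \& Schupp~\cite{MS95} prove
simulation directly, by means of trees of sets of states that yield a
determinization construction of their own. Klarlund~\cite{Kla92} complements tree
automata using progress measures, together with a strengthening of Safra's
construction. The Safraless method of Kupferman \& Vardi~\cite{KV05} preserves
nonemptiness, but not the accepted language.

Our aim is to prove the full theorem without determinization. We keep the power
construction, but we do not test its traces. A winning strategy attaches a bounded
number of ordinals to each point of the model, and along a bad trace these would
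descend forever. We let the automaton guess how the ordinals at consecutive points
compare. It then only has to test that its guesses contain \emph{no infinite
descent at all}, whether along a trace or not. This is an easier task, because in
a linear order a descent has a best continuation: move to the largest available
value that does not exceed the present one. Sequences that follow this rule may
merge, but they never split. So one list suffices to follow them all, where
determinization needs a tree of sets.

\subsection*{Sources of the ideas}
The power construction is that of~\cite{EV19}. The ordinals are the signatures of
Streett \& Emerson~\cite{SE89}, and Proposition~\ref{p:rank} is the known argument
that makes a strategy positional by minimizing them; compare~\cite{EJ91,Kla92,GW06}.
Listing merging runs by age, and reading a priority off the first place where
something happens, is a familiar device; see~\cite{GH82,Pit07} and
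especially~\cite{EKRS17}. Order constraints between ordinal variables appear in the
proof system of Dam \& Gurov~\cite{DG02}. Recording the complete order of a set of
variables is Ben-Amram's ``full elaboration'' in termination analysis~\cite{BA10},
and is also standard for register automata. In the latter setting Exibard, Filiot
\& Khalimov~\cite{EFK21} test for infinite descent with a parity automaton, which
they obtain by determinization. What we have not found in earlier work is the
direct test by rounding (Proposition~\ref{p:descent}), and the observation that it
can replace determinization in the simulation theorem. None of the cited results is
assumed below.

\section{Preliminaries}

We recall the setting of~\cite{EV19}. Fix a set functor $\funT$, a set $\Lambda$ of
monotone predicate liftings for $\funT$, and a finite set $\Prop$ of proposition
letters. An $n$-ary $\lambda\in\Lambda$ is a family of monotone maps
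$\lambda_S:(\funP S)^n\to\funP\funT S$, natural with respect to inverse images.

\subsection{One-step logic}
The set $\Latt(A)$ is generated from the variables in $A$ by
$\bot,\top,\vee,\wedge$. The same connectives generate the set $\MLo(A)$ of
\emph{positive one-step formulas} from the expressions
$\heartsuit_\lambda(\pi_1,\dots,\pi_n)$ with $\pi_i\in\Latt(A)$. These are
evaluated in triples $(S,\sigma,m)$, where $\sigma\in\funT S$ and $m:S\to\funP A$
is a \emph{marking}. The marking gives each $\pi\in\Latt(A)$ an extension
$[\![\pi]\!]_m\sse S$, and $S,\sigma,m\satone\heartsuit_\lambda(\pi_1,\dots,\pi_n)$
means that $\sigma\in\lambda_S([\![\pi_1]\!]_m,\dots,[\![\pi_n]\!]_m)$. When
$(S,\sigma)$ is understood we say that $m$ \emph{satisfies} the formula.
Equivalence is written $\equiv^1$. Three facts are immediate from the definitions.
\begin{itemize}
\item[(M)] If $m$ satisfies $\alpha$, then so does every pointwise larger marking.
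\item[(S)] For a substitution $\tau:B\to\Latt(A)$, the marking $m$ satisfies
$\alpha[\tau]$ iff the marking $t\mapsto\{b\mid t\in[\![\tau(b)]\!]_m\}$ satisfies
$\alpha$.
\item[(N)] If $f:S'\to S$ and $\funT f(\sigma')=\sigma$, then
$S',\sigma',m\circ f\satone\alpha$ iff $S,\sigma,m\satone\alpha$.
\end{itemize}

\subsection{Automata}
A \emph{$\funT$-model} $\bbS$ consists of a map $\sigma:S\to\funT S$ and a color
$c_s\sse\Prop$ for each $s\in S$. A \emph{$\Lambda$-automaton}
$\bbA=(A,\Theta,\Omega,a_I)$ has a finite set $A$ of states, transitions
$\Theta:A\times\funP\Prop\to\MLo(A)$, priorities $\Omega:A\to\omega$ and an initial
state $a_I$.

A round of the \emph{acceptance game} starts at a position $(a,s)\in A\times S$,
which has priority $\Omega(a)$. Player $\exists$ chooses a marking $m$ that is
\emph{admissible}, meaning that $S,\sigma(s),m\satone\Theta(a,c_s)$. Player
$\forall$ then chooses the next position $(b,t)$, subject to $b\in m(t)$. A player
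who cannot move loses. An infinite match is won by $\exists$ iff the largest
priority occurring infinitely often is even. The automaton \emph{accepts}
$(\bbS,s_I)$ if $\exists$ has a winning strategy from $(a_I,s_I)$. Automata are
\emph{equivalent} if they accept the same pointed models.

\subsection{Disjunctive bases}
A formula $\alpha\in\MLo(A)$ is \emph{disjunctive} if every $(S,\sigma,m)$
satisfying it has a \emph{dividing cover}: a triple $(S',\sigma',m')$ satisfying
$\alpha$ and a map $f:S'\to S$ with $\funT f(\sigma')=\sigma$, such that
$m'(t)\sse m(f(t))$ and $|m'(t)|\le1$ for all $t\in S'$.

\begin{definition}\label{d:basis}
A \emph{disjunctive basis} $\D$ provides, for each set $A$, a set
$\D(A)\sse\MLo(A)$ of disjunctive formulas, in such a way that:
\begin{enumerate}
\item $\top$ and all finite disjunctions of members of $\D(A)$ belong to $\D(A)$;
\item each $\heartsuit_\lambda\overline{\pi}\in\MLo(A)$ is equivalent to
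$\delta[B\mapsto\bigwedge B]$ for some $\delta\in\D(\funP A)$;
\item if $\alpha\in\D(A)$ and $\beta\in\D(B)$, then $\alpha\wedge\beta$ is
equivalent to $\gamma[(a,b)\mapsto a\wedge b]$ for some
$\gamma\in\D((A\times B)\cup A\cup B)$.
\end{enumerate}
An automaton with state set $A$ is a \emph{$\D$-automaton} if all its transitions
lie in $\D(A)$.
\end{definition}

Effectiveness is understood relative to procedures that supply the formulas in (2)
and (3). Iterating these two clauses gives a normal form.

\begin{prop}\label{p:nf}
Given a finite set $V$ and $\alpha_1,\dots,\alpha_k\in\MLo(V)$, one can find a
finite set $C\supseteq\funP V$, a map $e:C\to\funP V$ that is the identity on
$\funP V$, and formulas $\delta_i\in\D(C)$ such that
$\alpha_i\equiv^1\delta_i[q\mapsto\bigwedge e(q)]$ for all $i$.
\end{prop}

\begin{proof}
Put $C_1:=\funP V$ and $C_{j+1}:=(C_j\times\funP V)\cup C_j\cup\funP V$, and extend
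$e$ to pairs by $e(q,B):=e(q)\cup B$. By induction on $j$, a conjunction of $j$
formulas of the form $\top$ or $\heartsuit_\lambda\overline\pi$ has the required
representation in $\D(C_j)$: use (1) and (2) for $j=1$, and (3) for the inductive
step. Now write all the $\alpha_i$ as disjunctions of such conjunctions, padded with
$\top$ to a common length, and use (1).
\end{proof}

Let $\Dr(B)$ consist of the finite disjunctions of \emph{renamed} basis formulas
$\delta[e]$, where $\delta\in\D(C)$ and $e:C\to B$. By Proposition~\ref{p:nf}, for
finite $V$,
\begin{equation}\label{eq:nf}
\text{each $\alpha\in\MLo(V)$ is equivalent to
$\delta[B\mapsto\textstyle\bigwedge B]$ for some $\delta\in\Dr(\funP V)$.}
\end{equation}
In~\cite{EV19} the variables of basis formulas are renamed freely, so that in effect
$\Dr=\D$. The reader may adopt this convention. Since it is not literally part of
Definition~\ref{d:basis}, we show in Section~\ref{s:rename} that the theorem does
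not depend on it.

\section{Detecting descent}

Fix a number $N\geq1$ and a linear order $L$. Let $X_0,X_1,\dots$ be subsets of $L$
with at most $N$ elements each. A \emph{descent} through these sets is a sequence
$x_j\ge x_{j+1}\ge\cdots$, starting at any index $j$, that has $x_n\in X_n$ for all
$n\ge j$ and is not eventually constant. In this section we express the absence of
descents as a parity condition.

\begin{definition}
A \emph{list} is a sequence of at most $N$ distinct elements of $L$, with places
numbered $1,2,\dots$ from the left. Given a list $\ell$ and a set $X\sse L$ of size
at most $N$, the \emph{update} $\ell\cdot X$ is the list enumerating $X$ that is
obtained as follows.
\begin{enumerate}
\item Round each entry $x$ down to $\lfloor x\rfloor_X:=\max\{y\in X\mid y\le x\}$.
\item Delete the entries that are now undefined or equal to an entry further left.
\item Append the missing elements of $X$, in increasing order.
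\end{enumerate}
The \emph{active place} of the update is the first place $k$ of $\ell$ whose entry
is not in $X$. The entries to its left do not change. The entry at place $k$ is
either \emph{deleted}, or \emph{lowered}, that is, it keeps its place and gets a
smaller value. The \emph{priority} of the update is $2(N-k)+2$ in the first case and
$2(N-k)+1$ in the second. It is $0$ if there is no active place.
\end{definition}

\begin{example}
Let $\ell=(5,9,2,7)$. Rounding into $\{3,5,6,8\}$ gives $(5,8,-,6)$, so the update is
$(5,8,6,3)$. Rounding into $\{1,5\}$ gives $(5,5,1,5)$, so the update is $(5,1)$.
Both times the active place is $2$. Its entry is lowered in the first update and
deleted in the second.
\end{example}

\begin{prop}\label{p:descent}
Let the list $\ell_0$ enumerate $X_0$, and put $\ell_{n+1}:=\ell_n\cdot X_{n+1}$.
The largest priority occurring infinitely often among these updates is even iff
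there is no descent through $X_0,X_1,\dots$
\end{prop}

\begin{proof}
If almost all priorities are $0$, then $X_n\sse X_{n+1}$ for almost all $n$. The
sets are then eventually constant, and there is no descent. Otherwise, let $k$ be
the least place that is active infinitely often. Dropping finitely many updates, we
may assume that no place left of $k$ is ever active. A value that reaches such a
place stays there forever, so the set $F$ of these values is finite.

\smallskip\noindent
\textbf{Case 1:} \emph{the largest recurring priority is $2(N-k)+1$.}
From some moment on, the entry at place $k$ is never deleted, and it is lowered
infinitely often. Its successive values form a descent.

\smallskip\noindent
\textbf{Case 2:} \emph{the largest recurring priority is $2(N-k)+2$.}
Suppose that $(x_n)$ is a descent. We claim that
\begin{equation}\label{eq:cross}
\text{for each term $x_i$ there are $n\ge i$ and $y\in F$ with $x_i\ge y\ge x_n$.}
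\end{equation}
Put $y_i:=x_i$ and $y_{n+1}:=\lfloor y_n\rfloor_{X_{n+1}}$. By induction, $y_n$ is
defined and $x_i\ge y_n\ge x_n$, since $x_{n+1}$ is an element of $X_{n+1}$ with
$x_{n+1}\le x_n\le y_n$. If $y_n$ has place $j$ in $\ell_n$, then $y_{n+1}$ is one
of the first $j$ rounded entries that survive deletion. So its place in
$\ell_{n+1}$ is at most $j$, and it is less than $j$ if $j\ge k$ and the entry at
place $k$ is deleted. Such deletions happen infinitely often, so some $y_n$ has a
place left of $k$. This proves~\eqref{eq:cross}.

Having applied~\eqref{eq:cross}, we can pass to a later term strictly below $x_n$
and apply it again. This produces infinitely many distinct elements of $F$, a
contradiction.
\end{proof}

\section{Rankings}

Fix a $\Lambda$-automaton $\bbA=(A,\Theta,\Omega,a_I)$ and an odd upper bound $d$ on
its priorities. Put $O:=\{1,3,\dots,d\}$ and $N:=|A\times O|$.

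\begin{definition}
A \emph{ranking} in a linear order $L$ is a map $r:A\times O\to L$. For two rankings
$r,r'$ in $L$, let $\Ok(r,r')$ be the set of pairs $(a,b)\in A\times A$ such that
\[
r(a,p)\ge r'(b,p)\quad\text{for all $p\in O$ with $p\ge\Omega(a)$,}
\]
where the inequality must be strict if $p=\Omega(a)$.
\end{definition}

\begin{prop}\label{p:rank}
Suppose that $\bbA$ accepts $(\bbS,s_I)$. Then there are a set $W\sse A\times S$
containing $(a_I,s_I)$, an admissible marking $m_{a,s}$ at each $(a,s)\in W$, and a
ranking $r_s$ in the ordinals for each $s\in S$, such that
\[
(a,s)\in W\text{ and }b\in m_{a,s}(t)\quad\text{imply}\quad
(b,t)\in W\text{ and }(a,b)\in\Ok(r_s,r_t).
\]
\end{prop}

\begin{proof}
Take any winning strategy $f$. Consider the finite matches from $(a_I,s_I)$ that
follow $f$ and end in $A\times S$, and let $W$ be the set of their last positions.
For two such matches and $p\in O$, write $\rho\succ_p\rho'$ if $\rho'$ properly
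extends $\rho$, and $p$ is the largest priority from the last position of $\rho$
(included) to that of $\rho'$ (excluded). An infinite $\succ_p$-chain would give a
match that follows $f$ and is lost by $\exists$. So we can define ordinals
\[
h_p(\rho):=\sup\{h_p(\rho')+1\mid\rho\succ_p\rho'\}.
\]
Let $H_p(\rho):=(h_d(\rho),h_{d-2}(\rho),\dots,h_p(\rho),0,\dots,0)$, padded to
length $|O|$. These tuples are well-ordered lexicographically, so we may regard them
as ordinals.

For $(a,s)\in W$, choose a match $\rho_{a,s}$ that minimizes $H_1$ among those ending
in $(a,s)$. As the order is lexicographic, it minimizes every $H_p$. Put
$m_{a,s}:=f(\rho_{a,s})$ and $r_s(a,p):=H_p(\rho_{a,s})$. For $(a,s)\notin W$ put
$r_s(a,p):=0$.

Now let $(a,s)\in W$ and $b\in m_{a,s}(t)$, and let $\rho'$ extend $\rho:=\rho_{a,s}$
by one round ending in $(b,t)$. Then $(b,t)\in W$. If $p\ge\Omega(a)$, then
$\rho'\succ_p\rho''$ implies $\rho\succ_p\rho''$, so $h_p(\rho)\ge h_p(\rho')$. If
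$p=\Omega(a)$, then $\rho\succ_p\rho'$, so $h_p(\rho)>h_p(\rho')$. Hence for all
$p\in O$ with $p\ge\Omega(a)$ we have
\[
r_s(a,p)=H_p(\rho)\ge H_p(\rho')\ge r_t(b,p),
\]
and the first inequality is strict if $p=\Omega(a)$.
\end{proof}

\section{Simulation}

We can now prove the theorem of Enqvist \& Venema.

\begin{thm}[Simulation]\label{t:sim}
If $\D$ is a disjunctive basis for $\Lambda$, then from every $\Lambda$-automaton
$\bbA$ one can effectively construct an equivalent $\D$-automaton.
\end{thm}

The new automaton will store a ranking and a list of its values, up to order
isomorphism.

\begin{definition}
A \emph{record} in a linear order $L$ is a triple $z=(r,\ell,i)$, where $r$ is a
ranking in $L$, the list $\ell$ enumerates the range $\Ran r$, and
$i\in\{0,\dots,2N\}$ is the \emph{priority} of $z$. For a ranking $r'$ in $L$ we put
$z\cdot r':=(r',\ell\cdot\Ran r',i')$, where $i'$ is the priority of this update.

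The \emph{type} $[z]$ is the record obtained by replacing the values of $r$ with
$1,2,\dots,|\Ran r|$, preserving their order. Let $Z$ be the finite set of all types.
For $u,u'\in Z$ and $R\sse A\times A$, write $u\xrightarrow{R}u'$ if in some linear
order there are a record $z=(r,\ell,i)$ and a ranking $r'$ with
\begin{equation}\label{eq:step}
[z]=u,\qquad[z\cdot r']=u',\qquad R\sse\Ok(r,r').
\end{equation}
\end{definition}

Condition~\eqref{eq:step} is preserved by order embeddings of the finite set
$\Ran r\cup\Ran r'$. This has two consequences. First, the relation
$u\xrightarrow{R}u'$ is decidable, as it suffices to search in $\{1,\dots,2N\}$.
Second, since every order embedding of $\Ran r$ into $\bbQ$ extends to
$\Ran r\cup\Ran r'$, we have:
\begin{itemize}
\item[(Q)] If $u\xrightarrow{R}u'$, then for \emph{every} record $z$ in $\bbQ$ of
type $u$ there is a ranking $r'$ in $\bbQ$ satisfying~\eqref{eq:step}.
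\end{itemize}

\begin{definition}
Let $A^\sharp:=\funP(A\times A)$. For $R\in A^\sharp$ and $c\sse\Prop$,
use~\eqref{eq:nf} to choose $\delta_{R,c}\in\Dr(A^\sharp)$ with
\[
\delta_{R,c}[Q\mapsto{\textstyle\bigwedge}Q]\;\equiv^1
\bigwedge_{a\in\Ran R}\Theta(a,c)[b\mapsto(a,b)].
\]
The automaton $\simA$ has state set $A^\sharp\times Z$ and transitions
\[
\Theta'((R,u),c):=\bigvee\big\{\,\delta_{R,c}[Q\mapsto(Q,u')]\;\big|\;
u\xrightarrow{R}u'\,\big\}.
\]
The priority of $(R,u)$ is that of $u$. The initial state is $(\{(a_I,a_I)\},u_I)$,
where $u_I$ is the type with a constant ranking and priority $0$.
\end{definition}

By (S), the choice of $\delta_{R,c}$ means the following. For any element of
$\funT S$ and any family $(E_t)_{t\in S}$ of binary relations on $A$, writing
$E_t[a]:=\{b\mid(a,b)\in E_t\}$,
\begin{equation}\label{eq:bundle}
t\mapsto\funP E_t\text{ satisfies }\delta_{R,c}\quad\text{iff}\quad
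t\mapsto E_t[a]\text{ satisfies }\Theta(a,c)\text{ for all }a\in\Ran R.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sim}]
The construction is effective, and $\simA$ is a $\Dr$-automaton. It is thus a
$\D$-automaton if $\D$ is closed under renaming; otherwise
Proposition~\ref{p:rename} turns it into one. It remains to compare $\bbA$ and
$\simA$ on a pointed model $(\bbS,s_I)$.

\begin{claim}
If $\bbA$ accepts $(\bbS,s_I)$, then so does $\simA$.
\end{claim}

\begin{pfclaim}
Take $W$, $m_{a,s}$ and $r_s$ from Proposition~\ref{p:rank}. Player $\exists$ keeps a
record $z=(r,\ell,i)$ in the ordinals, such that at the current position $((R,u),s)$
\[
[z]=u,\qquad R\sse\Ok(r,r_s),\qquad(\Ran R)\times\{s\}\sse W.
\]
Initially she takes the record of type $u_I$ given by an ordinal larger than all
values of $r_{s_I}$. In each round she puts $z':=z\cdot r_s$, so that
$u\xrightarrow{R}[z']$, and
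\[
E_t:=\{(a,b)\mid a\in\Ran R,\ b\in m_{a,s}(t)\}.
\]
She plays the marking $t\mapsto\funP E_t\times\{[z']\}$, which is admissible
by~\eqref{eq:bundle} and (S). Any reply of $\forall$ has the form $((Q,[z']),t)$ with
$Q\sse E_t$. By Proposition~\ref{p:rank}, the three conditions hold there for the
record $z'$.

So $\exists$ never gets stuck. After the initial position, the priorities of an
infinite match are those of successive updates of a list of ordinals. There are no
descents in the ordinals, so she wins by Proposition~\ref{p:descent}.
\end{pfclaim}

\begin{claim}
If $\simA$ accepts $(\bbS,s_I)$, then so does $\bbA$.
\end{claim}

\begin{pfclaim}
While playing the game of $\bbA$, player $\exists$ maintains a shadow match of
$\simA$ that follows a winning strategy. At position $(a_n,s_n)$, the shadow match is
at a position $((R_n,u_n),s_n)$ with $a_n\in\Ran R_n$. This holds for $n=0$.

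Let $M$ be her next move in the shadow match. By the definition of $\Theta'$ and (S),
there is a type $u_{n+1}$ with $u_n\xrightarrow{R_n}u_{n+1}$ such that the marking
$M'(t):=\{Q\mid(Q,u_{n+1})\in M(t)\}$ satisfies $\delta_{R_n,c_{s_n}}$. Put
$E_t:=\bigcup M'(t)$. Then $M'(t)\sse\funP E_t$, so by (M) and~\eqref{eq:bundle} the
marking $t\mapsto E_t[a_n]$ is admissible at $(a_n,s_n)$. She plays it. If $\forall$
replies with $(a_{n+1},s_{n+1})$, then $(a_n,a_{n+1})$ belongs to some
$R_{n+1}\in M'(s_{n+1})$, and she continues the shadow match with
$((R_{n+1},u_{n+1}),s_{n+1})$.

Again she never gets stuck, so consider an infinite match. Starting from $z_0:=u_I$,
use (Q) to choose rankings $r_0,r_1,\dots$ in $\bbQ$ such that $z_n$ and $r_n$
witness $u_n\xrightarrow{R_n}u_{n+1}$, where $z_{n+1}:=z_n\cdot r_n$. In particular,
\[
(a_n,a_{n+1})\in R_{n+1}\sse\Ok(r_n,r_{n+1})\quad\text{for all $n$.}
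\]
The record $z_n$ has the priority of $u_n$, and $\exists$ wins the shadow match. So by
Proposition~\ref{p:descent} there is no descent through the sets $\Ran r_n$. Let $p$
be the largest priority occurring infinitely often among the $\Omega(a_n)$. If $p$
were odd, the sequence $r_n(a_n,p)$ would from some point on be non-increasing, and
would drop whenever $\Omega(a_n)=p$. That would be a descent. So $p$ is even and
$\exists$ wins.
\end{pfclaim}

By the two claims, $\bbA$ and $\simA$ are equivalent.
\end{proof}

\begin{remark}
The automaton $\simA$ has at most $2^{|A|^2}\cdot N^N\cdot N!\cdot(2N+1)$ states, and
its priorities lie in $\{0,\dots,2N\}$. The stream automaton $(Z,\to)$ is not
deterministic. The usual reason for demanding determinism is that one choice of
$\exists$ must serve all the branches that $\forall$ may take later. Here she can make
such a choice, because the ranking $r_s$ depends only on the point $s$.
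\end{remark}

\section{Bases not closed under renaming}\label{s:rename}

We finish by showing that it is harmless to work with $\Dr$ in place of $\D$. The
argument uses only the Preliminaries, and is not needed under the convention
of~\cite{EV19}.

\begin{prop}\label{p:rename}
Every $\Dr$-automaton $\bbB=(V,\Theta,\Omega,v_I)$ can effectively be turned into an
equivalent $\D$-automaton.
\end{prop}

\begin{proof}
The transitions of $\bbB$ are disjunctive. Indeed, disjunctions clearly preserve this
property. As for renaming, if $m$ satisfies $\delta[e]$, then $t\mapsto e^{-1}[m(t)]$
satisfies $\delta$; and if $m'$ is the marking of a dividing cover for the latter,
then $t\mapsto e[m'(t)]$ gives one for the former.

Apply Proposition~\ref{p:nf} to all the formulas $\Theta(v,c)$ at once. This yields
$C$, $e$ and $\delta_{v,c}\in\D(C)$. Define a $\D$-automaton $\bbB'$ with state set
$C$ and initial state $\{v_I\}$. A state $q$ with $e(q)=\{v\}$ gets the transitions
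$\delta_{v,c}$ and the priority $\Omega(v)$. Any other state gets priority $0$, with
transitions $\top$ if $e(q)=\varnothing$ and $\bot$ if $|e(q)|\ge2$.

For a $V$-marking $m$ put $m^*(t):=\{q\mid e(q)\sse m(t),\ |e(q)|\le1\}$. If $m$
satisfies $\Theta(v,c)$, then $m^*$ satisfies $\delta_{v,c}$. To see this, take a
dividing cover with marking $m'$ and map $f$. Then $(m')^*$ satisfies $\delta_{v,c}$
by (S), and it is pointwise contained in $m^*\circ f$, so (M) and (N) apply. Hence
$\exists$ can transfer a winning strategy from $\bbB$ to $\bbB'$ by playing $m^*$ for
$m$. She reads a reply $(q,t)$ with $e(q)=\{v\}$ as $(v,t)$. If $e(q)=\varnothing$,
she wins by playing the empty marking.

Conversely, a marking $M$ prescribed by a winning strategy for $\bbB'$ uses no $q$
with $|e(q)|\ge2$. If $M$ satisfies $\delta_{v,c}$, then
$t\mapsto\bigcup_{q\in M(t)}e(q)$ satisfies $\Theta(v,c)$ by (M) and (S). Every reply
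$(v',t)$ to this marking comes from a reply $(q,t)$ to $M$ with $e(q)=\{v'\}$. So she
can also transfer a winning strategy from $\bbB'$ to $\bbB$. In both directions,
corresponding infinite matches have the same priorities.
\end{proof}

\end{document}
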